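\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\sd}{\mathsf s}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\WIPW}{\mathrm{WIPW}}
\allowdisplaybreaks
\title{Sharp rates and clipping-free limits\\ for multi-stage adaptive experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted inverse probability weighted (WIPW) statistics from adaptive experiments have non-normal limits, and the known error bounds deteriorate as the design exploits more aggressively. We find the optimal rate and show how to avoid the deterioration. For two arms and any fixed number of stages, we prove a Berry--Esseen bound in Kolmogorov distance for both the unnormalized and the studentized statistic. It allows discontinuous sampling rules, any signal strength and assignment probabilities equal to zero. With weights $p^m$, monotone rules and three moments, the error is of order $N^{-1/2}$ without clipping exactly when $m\ge2/3$. Matching upper and lower bounds hold at every clipping level, for all $m\ge1/2$ and, in two stages, for all $m\ge0$. For the variance-stabilizing choice $m=1/2$ in two stages, we identify the weak limits for arbitrary clipping; they can have a compound Poisson component. Keeping this component gives an approximation with error $O(N^{-1/2})$ and a test of size $\alpha+O(N^{-1/2})$, however small the clipping level. The previous bound on the size error was at best $O(N^{-1/8})$.
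\end{abstract}

\section{Introduction}

An adaptive experiment uses early observations to decide how later units are assigned. The more firmly it commits to the arm that looks better, the fewer units receive the other arm, and the less reliable a central limit approximation becomes. The usual safeguard is clipping, which keeps every assignment probability above a level $l$. Clipping sends units to an arm believed to be inferior, so one would like to know how much accuracy it buys and whether it is needed.

We answer these questions for WIPW statistics. These average the stagewise IPW estimators, giving weight $p^m$ to an arm that was assigned with probability $p$.

\subsection{Relevant literature}

The closest work is Niu and Ren (2025). For two stages, two arms and four moments, their Theorem 1 gives the weak limits when $m=0$ and $l$ is fixed, and when $m=1/2$, $l\to0$ and $Nl\to\infty$. An appendix treats $m=1$. For Lipschitz rules, their Theorem 2 bounds the bounded-Lipschitz error by $O(N^{-1/2})$ in the first case and by $O(l^{1/2}+(Nl)^{-1/2})$ in the second. Their Type-I error bounds are the square roots of these rates. They interpret the second bound as a trade-off between exploitation and inferential stability.

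Adaptive weighting goes back to Luedtke and van der Laan (2016) and Hadad et al.\ (2021). Gaussian limits of batched experiments, without rates, are developed by Hirano and Porter (2023) and Chen and Andrews (2023). Che and Namkoong (2023) approximate the aggregate rewards of a multi-armed batched experiment in bounded-Lipschitz distance. For policies whose probabilities and their square roots are Lipschitz, they obtain $N^{-1/6}$ without overlap and $N^{-1/2}$ with it. Park and Yoshida (2023) derive asymptotic expansions for batched bandits by a backward recursion, a scheme that we also use. In observational studies, Rothe (2017) relates coverage error to the size of the smallest cell.

Our handling of studentization, by linearizing a square root and using a randomized concentration bound, follows the theory for independent data (Bentkus and G\"otze, 1996; Chen and Shao, 2007).

\subsection{Our contributions}

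\begin{enumerate}
\item \textbf{Weak limits for arbitrary clipping.} Theorem~\ref{thm:weak} removes the condition $Nl\to\infty$ and weakens four moments to uniformly integrable squares.
\item \textbf{Sharp rates.} Theorem~\ref{thm:BE} is a finite-sample bound for any number of stages. Theorem~\ref{thm:sharp} shows that no approximation based on means and variances has a better worst-case rate.
\item \textbf{Root-$N$ accuracy without clipping.} It can be obtained by taking $m\ge2/3$, or by keeping $m=1/2$ and adding a Poisson correction (Theorem~\ref{thm:poisson}).
\item \textbf{Tests.} Simulation-based tests inherit these rates with no square-root loss (Theorem~\ref{thm:test}).
\end{enumerate}

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Setting & Type-I error, Niu and Ren & Kolmogorov and Type-I error, here\\
\midrule
$m=0$, $l$ fixed & $N^{-1/4}$ & $N^{-1/2}$\\
$m=1/2$, Gaussian & $l^{1/4}+(Nl)^{-1/4}$ & $(Nl)^{-1/2}$\\
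$m=1/2$, corrected, any $l$ & not treated & $N^{-1/2}$\\
$m\ge2/3$, any $l$ & no rate & $N^{-1/2}$\\
\bottomrule
\end{tabular}
\caption{Error rates. The last column is for monotone rules, which may be discontinuous. All its rows except the third hold for any number of stages.}
\end{table}

\subsection{Organization of the paper}

Section~\ref{sec:setup} describes the experiment and the statistics. Section~\ref{sec:theory} states the results, and Section~\ref{sec:discussion} lists what remains open. All proofs are in the appendix.

\section{Data generating procedure and test statistic}\label{sec:setup}

\subsection{Multi-stage adaptive data collection}

There are $K\ge2$ stages, with $N_t=q_tN$ units in stage $t$ and $\sum_tq_t=1$. The potential outcomes are i.i.d.\ copies of $(Y(0),Y(1))$, whose law may depend on $N$. Write
\[
\mu_s=\E Y(s),\quad \nu_s=\E Y(s)^2,\quad\sigma_s^2=\nu_s-\mu_s^2,\quad \theta=(\mu_0,\mu_1,\nu_0,\nu_1),\quad c_N=\sqrt N(\mu_0-\mu_1).
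\]
Given the history $\cH_{t-1}$, the units of stage $t$ are assigned independently of one another and of their potential outcomes, to arm $s$ with probability $p_t(s)$. For unit $u$ we observe the arm $A_{tu}$ and the outcome $Y_{tu}$. The pilot probabilities $p_1$ are deterministic. Afterwards
\[
p_{t+1}(0)=\pi_t(D_1,\dots,D_t),
\]
where $D_t$ is the interim statistic defined below and $\pi_t:\R^t\to[0,1]$ is a Borel rule that may depend on $N$.

A rule is \emph{monotone} if it is monotone in each argument when the others are fixed. It is \emph{clipped at $l$} if its values lie in $[l,1-l]$, so $l=0$ imposes nothing. The Thompson and $\varepsilon$-greedy rules of Niu and Ren are monotone, as is dropping the losing arm.

\subsection{Weighted IPW test statistic}

Fix $m\ge0$. Put $h(p)=p^m$ and $v(p)=p^{2m-1}$ for $p>0$, and $h(0)=v(0)=0$. Let $\hat\Lambda_{tu}(s)=\I(A_{tu}=s)Y_{tu}/p_t(s)$, read as zero if $p_t(s)=0$. Define
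\begin{gather*}
B_t(s)=\sum_{k\le t}q_kh(p_k(s)),\qquad \WIPW_t(s)=\frac1{NB_t(s)}\sum_{k\le t}\sum_uh(p_k(s))\hat\Lambda_{ku}(s),\\
D_t=\sqrt N\{\WIPW_t(0)-\WIPW_t(1)\},\qquad U_t=D_t-c_N,\\
\hat S_N^2=\sum_s\frac1{NB_K(s)^2}\sum_{t,u}h(p_t(s))^2\{\hat\Lambda_{tu}(s)-\WIPW_K(s)\}^2 .
\end{gather*}
Throughout, $Z_N$ denotes either the unnormalized statistic $U_K$ or the normalized statistic $U_K/\hat S_N$ (zero if $\hat S_N=0$). \emph{Every result holds for both choices.} For $K=2$ these are the statistics of Niu and Ren, whose interim statistic is $q_1^{1/2}D_1$.

Let $\xi_{tu}(s)=N^{-1/2}h(p_t(s))\{\hat\Lambda_{tu}(s)-\mu_s\}$. With squares taken coordinatewise, set
\[
y_t=(M_t,Q_t)=\sum_{k\le t}\sum_u(\xi_{ku},\xi_{ku}^2)\in\R^4,\qquad b_t=\big(1/B_t(0),-1/B_t(1)\big).
\]
Then $U_t=b_t\cdot M_t$. The increment $M_t-M_{t-1}$ has conditional mean zero and conditional covariance
\[
\Gamma_t(s,s')=q_t\{v(p_t(s))\nu_s\I(s=s')-h(p_t(s))h(p_t(s'))\mu_s\mu_{s'}\}.
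\]

\section{Theoretical results}\label{sec:theory}

\subsection{General theory: weak limits and Berry--Esseen bounds}

\begin{assumption}\label{as}
For some $\kappa\ge1$ and all $t,s$, we have $\min\{q_t,p_1(s),\sigma_s^2\}\ge1/\kappa$ and $\nu_s\le\kappa$. Moreover, $v(p_t(s))\le\kappa$ for $t<K$, at all values of the rules.
\end{assumption}

The last condition is automatic if $m\ge1/2$ or $K=2$. Assumption~\ref{as} is in force throughout. The positive constants $c,C$ depend only on $\kappa,K,m$, and on $\epsilon$ and $\alpha$ where these appear. They do not depend on the signal $c_N$ or on the rules.

For an arm $r$ and $\lambda>0$, let $\Pi$ be Poisson with mean $\lambda$, and let $Y_1,Y_2,\dots$ be independent copies of $Y(r)$, independent of $\Pi$. Put
\[
J_\lambda=\lambda^{-1/2}\Big(\sum_{i\le\Pi}Y_i-\lambda\mu_r\Big),\qquad H_\lambda=\lambda^{-1}\sum_{i\le\Pi}Y_i^2,\qquad J_0=H_0=0 .
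\]

\begin{theorem}[Weak convergence]\label{thm:weak}
Let $K=2$, with $q_1$ and $p_1$ fixed. Suppose that $m\ge1/2$ or that the rule is clipped at a fixed positive level. Suppose that each $Y(s)$ converges in law together with its second moment, and that
\[
(M_1,p_2,N_2p_2)\Rightarrow(M,p,\lambda)\quad\text{in }\R^2\times[0,1]^2\times[0,\infty]^2 .
\]
Given $(M,p,\lambda)$, define $(\mathsf X,\mathsf H)$ from the limiting outcome laws as follows.
\begin{itemize}
\item If $\lambda_0=\lambda_1=\infty$, then $\mathsf X\sim N(0,\Sigma)$ and $\mathsf H=\diag\Sigma$, where $\Sigma_{ss'}=\nu_s\I(s=s')-\{p(s)p(s')\}^{1/2}\mu_s\mu_{s'}$.
\item If $\lambda_r<\infty$, then $(\mathsf X_r,\mathsf H_r)=(J_{\lambda_r},H_{\lambda_r})$. Independently, $\mathsf X_{1-r}\sim N(0,\sigma_{1-r}^2)$, and $\mathsf H_{1-r}=\sigma^2_{1-r}$.
\end{itemize}
Put $w_s=q_2p(s)^{2m-1}$, with $0^0=1$, and $B(s)=q_1p_1(s)^m+q_2p(s)^m$. Then, jointly,
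\[
\sqrt N\{\WIPW_2(s)-\mu_s\}\Rightarrow\frac{M(s)+w_s^{1/2}\mathsf X_s}{B(s)},\qquad
\hat S_N^2\Rightarrow\sum_s\frac{\lim_N\Gamma_1(s,s)+w_s\mathsf H_s}{B(s)^2}.
\]
In particular, $Z_N$ converges in law.
\end{theorem}

For rates we compare $Z_N$ with the \emph{Gaussian experiment}. It uses the same rules, with interim statistics $c_N+b_t\cdot M_t^*$. Its increments are conditionally
\[
M_t^*-M_{t-1}^*\sim N(0,\Gamma_t),\qquad Q_t^*-Q_{t-1}^*=\diag\Gamma_t ,
\]
where $b_t$ and $\Gamma_t$ are computed from its own probabilities. Its statistic $Z^*$ is $b_K\cdot M_K^*$, divided in the normalized case by $\{\sum_sb_K(s)^2Q_K^*(s)\}^{1/2}$. For $K=2$, this is the limit of Niu and Ren before $l$, $c_N$ and $\theta$ are replaced by their limits.

Two quantities enter the bound. The first measures the roughness of the rules. For a probability vector $p$, let
\[
\iota(p)=\big(h(p(s)),\ \log\{1+v(p(s))\}\big)_{s=0,1}.
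\]
Let $V$ be the supremum, over $t<K$ and over axis-parallel segments of length one in $\R^t$, of the total variation of $\iota(\pi_t,1-\pi_t)$ along the segment. The second is a Lindeberg ratio. With $\tau_t^2=v(p_t(0))+v(p_t(1))$ and the expectation taken over $Y(s)$ only,
\[
\delta_t=N^{-1/2}+\sum_{s:\,p_t(s)>0}\frac{v(p_t(s))}{\tau_t^2}\,\E\Big[Y(s)^2\min\Big\{1,\frac{p_t(s)^{m-1}|Y(s)|}{\tau_t\sqrt N}\Big\}\Big].
\]
We write $\dK$ for the Kolmogorov distance between laws and $\|\cdot\|_{1+\epsilon}$ for the $L^{1+\epsilon}$ norm.

\begin{theorem}[Berry--Esseen bound]\label{thm:BE}
For every $\epsilon>0$,
\[
\dK(Z_N,Z^*)\le C\Delta_N,\qquad \Delta_N=(1+V)\sum_{t<K}\|\delta_t\|_{1+\epsilon}+\|\delta_K\|_{1+\epsilon}.
\]
\end{theorem}

For $m=1/2$ this bound is useless when $Np_t(s)$ stays bounded, and Theorem~\ref{thm:weak} shows what is missing. Let $K=2$ and $m=1/2$. Run the Gaussian pilot, let $r$ be the arm with the smaller follow-up probability ($r=0$ in a tie), and put $\lambda=N_2p_2(r)$. If $\lambda>0$, modify the second stage in two ways.
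\begin{itemize}
\item The increments of $M^*(r)$ and $Q^*(r)$ are $\{\Gamma_2(r,r)/\nu_r\}^{1/2}J_\lambda$ and $\{\Gamma_2(r,r)/\nu_r\}H_\lambda$.
\item The increment of $M^*(1-r)$ is drawn from its conditional law under $N(0,\Gamma_2)$, given the increment of $M^*(r)$.
\end{itemize}
Call this the \emph{corrected experiment}, and denote its statistic by $Z^\circ$.

\begin{theorem}[Root-$N$ rate without clipping]\label{thm:poisson}
Let $K=2$, $m=1/2$ and $\E Y(s)^4\le\kappa$. For every monotone rule, clipped or not,
\[
\dK(Z_N,Z^\circ)\le CN^{-1/2}.
\]
\end{theorem}

\subsection{Remarks on the assumptions and results}

\begin{remark}[Scope of Theorem~\ref{thm:weak}]
The joint convergence in its hypothesis always holds along subsequences. It holds along the whole sequence if a fixed, almost everywhere continuous sampling function with limits at $\pm\infty$ is clipped at $l_N$, where $c_N$ and $l_N$ converge and $Nl_N\to\infty$. Only the first case then occurs, and we recover the limits of Niu and Ren.

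For $\varepsilon$-greedy sampling with $m=1/2$, the condition $Nl_N\to\infty$ is necessary for their limit of $U_2$. If $N_2l_N\to\lambda\in(0,\infty)$, the true limit has a compound Poisson component, so unlike theirs it is not sub-Gaussian. If $\lambda=0$, it has a smaller second moment.
\end{remark}

\begin{remark}[The size of $V$]\label{rem:V}
For monotone rules, $V\le4$ if $m\ge1/2$, and $V\le C\log(1/l)$ if $m<1/2$ and the rules are clipped at $l>0$. For an $L$-Lipschitz sampling function clipped at $l$, we have $V\le CLl^{-1/2}$ if $m=1/2$ and $V\le CL/l$ if $m=0$. In the two settings of Theorem 2 of Niu and Ren, three moments therefore give the Kolmogorov rates $(Nl)^{-1/2}$ and $N^{-1/2}$. No term $l^{1/2}$ appears, because $Z^*$ retains the clipping. Their theorem also assumes that the means converge at rate $1/N$, which excludes contiguous alternatives. Ours is uniform in $c_N$.
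\end{remark}

\begin{remark}[Unclipped Thompson sampling]
Let $K=2$, $m=1/2$ and $p_2(0)=\Phi(W)$ with $W=q_1^{1/2}D_1$. Suppose the outcomes and $c_N$ are bounded and $\limsup\operatorname{Var}W<2$. Then $\delta_2=O(\min\{1,N^{-1/2}(1+|W|)e^{W^2/4}\})$. Bernstein's inequality gives $\P(|W|>z)=O(e^{-z^2/(4-\epsilon')})$ for $z\le2\sqrt{\log N}$ and some $\epsilon'>0$. Hence $\Delta_N=O(N^{-1/2})$ for small $\epsilon$, with neither clipping nor correction.
\end{remark}

\subsection{Phase transitions in the weighting exponent}

Let $\bar m=\min\{\max(m,1/2),2/3\}$ and
\[
R_m(N,l)=N^{-1/2}\max\big\{l,\ N^{-1/(2-2\bar m)}\big\}^{3\bar m-2}.
\]
Explicitly,
\[
R_m(N,l)=\begin{cases}\min\{1,(Nl)^{-1/2}\},&m\le1/2,\\
\min\{N^{-(2m-1)/(2-2m)},\,N^{-1/2}l^{3m-2}\},&1/2<m<2/3,\\
N^{-1/2},&m\ge2/3.\end{cases}
\]

\begin{theorem}[Optimal rate]\label{thm:sharp}
Let $m\ge0$ and $l\in[0,1/2]$.
\begin{enumerate}
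\item If $\E|Y(s)|^3\le\kappa$ and the rules are monotone and clipped at $l$, then $\dK(Z_N,Z^*)\le CR_m(N,l)$.
\item There are two fixed outcome models, both bounded with means zero and variances one, with the following property. For all $N\ge C$, there are constant rules clipped at $l$ under which the two laws of $Z_N$ are at Kolmogorov distance at least $cR_m(N,l)$.
\end{enumerate}
\end{theorem}

By part 2, every approximation that depends on the outcome laws only through $\theta$ has worst-case error of order at least $R_m(N,l)$. Without clipping, such an approximation can be uniformly consistent only if $m>1/2$, and can have root-$N$ accuracy only if $m\ge2/3$. Theorem~\ref{thm:poisson} escapes this bound by using the whole outcome law of the rare arm.

\subsection{Simulation-based tests}

We test $H_0:\mu_0=\mu_1$ at level $\alpha\in(0,1)$. Let $\hat x^*$ be the $(1-\alpha)$-quantile of $Z^*$, computed with $c_N=0$ and with $\theta$ replaced by the WIPW estimates of the first and second moments. Let $\hat x^\circ$ be the $(1-\alpha)$-quantile of $Z^\circ$, computed with $c_N=0$ and with the law of each $Y(s)$ replaced by its empirical law $\hat P_s$ in the pilot. The quantiles may be set arbitrarily when an estimated variance is undefined or not positive. Both can be obtained by simulation.

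\begin{theorem}[Type-I error]\label{thm:test}
Suppose that $H_0$ holds and $\E Y(s)^4\le\kappa$.
\begin{enumerate}
\item If also $v(p_K(s))\le\kappa$, as is automatic for $m\ge1/2$, then $|\P(Z_N>\hat x^*)-\alpha|\le C\Delta_N$. For monotone rules clipped at $l$, the error is at most $CR_m(N,l)$.
\item In the setting of Theorem~\ref{thm:poisson}, $|\P(Z_N>\hat x^\circ)-\alpha|\le CN^{-1/2}$.
\end{enumerate}
\end{theorem}

\section{Conclusion and discussion}\label{sec:discussion}

The accuracy lost to aggressive exploitation comes from combining a small weighting exponent with a two-moment approximation. Changing either one restores the root-$N$ rate.

Several cases remain open. We treat two arms, and our constants depend on the number of stages. For $m<1/2$ we allow vanishing probabilities only in the last stage. The Poisson correction is proved only for $K=2$ and $m=1/2$. Finally, the lower bound concerns distributional approximation in the worst case. It does not give the exact size error of a particular test.

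\begin{thebibliography}{99}\small
\bibitem{} Bentkus, V. and G\"otze, F. (1996). The Berry--Esseen bound for Student's statistic. \emph{Ann. Probab.} 24.
\bibitem{} Che, E. and Namkoong, H. (2023). Adaptive experimentation at scale: a computational framework for flexible batches. arXiv:2303.11582.
\bibitem{} Chen, J. and Andrews, I. (2023). Optimal conditional inference in adaptive experiments. arXiv:2309.12162.
\bibitem{} Chen, L. H. Y. and Shao, Q.-M. (2007). Normal approximation for nonlinear statistics using a concentration inequality approach. \emph{Bernoulli} 13.
\bibitem{} Hadad, V., Hirshberg, D. A., Zhan, R., Wager, S. and Athey, S. (2021). Confidence intervals for policy evaluation in adaptive experiments. \emph{PNAS} 118.
\bibitem{} Hirano, K. and Porter, J. R. (2023). Asymptotic representations for sequential decisions, adaptive experiments, and batched bandits. arXiv:2302.03117.
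\bibitem{} Luedtke, A. R. and van der Laan, M. J. (2016). Statistical inference for the mean outcome under a possibly non-unique optimal treatment strategy. \emph{Ann. Statist.} 44.
\bibitem{} Niu, Z. and Ren, Z. (2025). Assumption-lean weak limits and tests for two-stage adaptive experiments. arXiv:2505.10747.
\bibitem{} Park, Y. and Yoshida, N. (2023). Asymptotic expansion for batched bandits. arXiv:2304.04170.
\bibitem{} Petrov, V. V. (1975). \emph{Sums of Independent Random Variables}. Springer.
\bibitem{} Rothe, C. (2017). Robust confidence intervals for average treatment effects under limited overlap. \emph{Econometrica} 85.
\end{thebibliography}

\appendix
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}\Large\bfseries Appendix: Supplementary Material\end{center}

\section{Probabilistic preliminaries}

All our upper bounds are at least $N^{-1/2}$, so we may assume $N\ge C$. Assumption~\ref{as} gives $1\le|b_t(s)|\le C$ and $\tau_t\ge c$, and $\tau_t\le C$ for $t<K$. Since $h(p)^2=p\,v(p)$, the Cauchy--Schwarz inequality gives
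\begin{equation}\label{eq:cov}
q_t\diag\{v(p_t(s))\sigma_s^2\}\preceq\Gamma_t\preceq q_t\diag\{v(p_t(s))\nu_s\},\qquad\text{so}\qquad b_t^\top\Gamma_tb_t\asymp\tau_t^2.
\end{equation}
Put $\tilde S^2=\sum_sb_K(s)^2Q_K(s)$. By definition,
\begin{equation}\label{eq:Shat}
\hat S_N^2=\sum_sb_K(s)^2\sum_{t,u}\Big\{\xi_{tu}(s)-\frac{h(p_t(s))M_K(s)}{NB_K(s)}\Big\}^2,\qquad\text{so}\qquad|\hat S_N-\tilde S|\le CN^{-1/2}|M_K|,
\end{equation}
by the triangle inequality in $\ell^2$.

We write $\sq$ for a smooth function on $\R$ that is bounded below by a positive constant, has bounded derivatives, and equals $\sqrt z$ for all $z$ above a suitable small constant.

We use Esseen's inequality in the following form (Petrov, 1975, Chapter V). Let $F$ be bounded and nondecreasing. Let $G$ be differentiable and of bounded variation, with $G(\pm\infty)=F(\pm\infty)$. Then for every $T>0$, with hats denoting Fourier--Stieltjes transforms,
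\[
\sup|F-G|\le C\int_{-T}^T\frac{|\hat F(t)-\hat G(t)|}{|t|}\,dt+\frac{C\sup|G'|}T .
\]

\section{Useful lemmas and the proofs}

In Lemmas~\ref{lem:key} and~\ref{lem:stud}, $\xi_1,\dots,\xi_n$ are i.i.d.\ centered vectors in $\R^2$ with $\Gamma=n\E\xi_1\xi_1^\top$, and $b\in\R^2$. We assume $\operatorname{tr}\Gamma\le C_0$, $|b|\le C_0$ and $\sigma_b^2:=b^\top\Gamma b\ge1/C_0$. Constants may depend on $C_0$. With $G\sim N(0,\Gamma)$, put
\begin{gather*}
X=(X',X'')=\sum_i(\xi_i,\xi_i^2),\qquad X^*=(G,\diag\Gamma),\\
\delta=n^{-1/2}+n\E\min(|\xi_1|^2,|\xi_1|^3),\qquad \cE=\{\max_i|\xi_i|\le1\}.
\end{gather*}
Note that $\P(\cE^c)\le\delta\le C$. For $g:\R^4\to\R$, let
\[
\cD[g]=\E[\I_\cE\, g(X)]-\E g(X^*),\qquad\|g\|=\max_{|k|\le9}\sup_ye^{-|y|/2}|\partial^kg(y)|.
\]
The function $e_\gamma(y)=\exp(\gamma\sqrt{1+|y|^2})$ satisfies $\|e_\gamma\|\le C$ for $0\le\gamma\le1/2$.

\begin{lemma}[One rough direction]\label{lem:key}
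Let $a=(b,b')$, with $b'\in\R^2$ arbitrary.
\begin{enumerate}
\item[(a)] For every $k$, $\E[\I_\cE e^{k|X|}]\le C_k$.
\item[(b)] For every interval $I$, possibly unbounded,
\[
\big|\cD[g\,\I(a\cdot y\in I)]\big|\le C(1+|a|)^9\delta\|g\|,\qquad\E[|g(X^*)|\I(a\cdot X^*\in I)]\le C|I|\,\|g\|.
\]
\item[(c)] Suppose that $d\mapsto g_d$, $d\in\R$, has norm and total variation at most $L$ in $\|\cdot\|$. Then $|\cD[y\mapsto g_{a\cdot y}(y)]|\le C(1+|a|)^9\delta L$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Laplace transforms.} For $z=(z',z'')\in\mathbb C^4$ with bounded real part, let
\[
f(z)=\E[\I(|\xi_1|\le1)e^{z\cdot(\xi_1,\xi_1^2)}],\qquad\Lambda(z)=\tfrac12z'^\top\Gamma z'+z''\cdot\diag\Gamma .
\]
A second-order Taylor expansion on $\{|\xi_1|\le1\}$ gives $|n(f-1)-\Lambda|\le C\delta(1+|z|)^3$. Since $\Re\Lambda\le C$, we also have $|e^{\Lambda/n}-1-\Lambda/n|\le C|\Lambda/n|^{3/2}$. Hence
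\begin{equation}\label{eq:lap}
|f-e^{\Lambda/n}|\le C\delta(1+|z|)^3/n .
\end{equation}
In particular $|f(z)|\le f(\Re z)\le1+C/n$, which proves (a). Moreover,
\[
|f^n-e^\Lambda|\le C\delta(1+|z|)^3\max(|f|,|e^{\Lambda/n}|)^{n-1},
\]
and the last factor is bounded.

Take $z=\eta+i(\omega+ta)$ with $\eta\in\{\pm1\}^4$, and let $T=c/\{\delta(1+|a|)^3\}\le c\sqrt n$. If $C(1+|\omega|)\le|t|\le T$, then $\Re\Lambda\le-ct^2$ because $\sigma_b\ge c$. For such $t$, \eqref{eq:lap} shows that the last factor above is at most $Ce^{-ct^2}$. Therefore
\[
\int_{-T}^T|f^n-e^\Lambda|\,dt\le C\delta(1+|a|)^3(1+|\omega|)^4 .
\]

\emph{Smooth functions.} Write $g(y)=g_0(y)\sum_\eta e^{\eta\cdot y}$. The derivatives of $g_0$ up to order nine are bounded by $C\|g\|e^{-|y|/2}$, so $|\hat g_0(\omega)|\le C\|g\|(1+|\omega|)^{-9}$. Fourier inversion of $g_0$ gives
\begin{equation}\label{eq:smooth}
|\cD[g]|\le C\delta\|g\|,\qquad\int_{-T}^T|\cD[e^{ita\cdot y}g]|\,dt\le C\delta(1+|a|)^3\|g\|.
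\end{equation}
The same argument works if the growth $e^{|y|/2}$ is replaced by $(1+|y|)e^{|y|/2}$.

\emph{Proof of (b).} Regressing $G$ on $b\cdot G$ shows that $\E[e^{|X^*|/2}\mid b\cdot G=\sigma_bz]\le Ce^{C|z|}$. This gives the second bound. For the first we may assume $g\ge0$, after adding and subtracting $\|g\|e_{1/2}$. Apply Esseen's inequality to
\[
F(x)=\E[\I_\cE\, g(X)\I(a\cdot X\le x)],\qquad F^*(x)=\E[g(X^*)\I(a\cdot X^*\le x)]+\cD[g]\Phi(x).
\]
These have the same limits at $\pm\infty$, and the derivative of $F^*$ is bounded by $C\|g\|$. The difference of their transforms is $\cD[(e^{ita\cdot y}-e^{-t^2/2})g]$.

The range $1\le|t|\le T$ is covered by \eqref{eq:smooth}. For $|t|\le1$, the function $(e^{ita\cdot y}-e^{-t^2/2})/t$ and its derivatives up to order nine are bounded by $C(1+|a|)^9(1+|y|)$, so the first bound in \eqref{eq:smooth} applies. This proves (b) for closed half-lines. Limits and differences give all intervals.

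\emph{Proof of (c).} Cut $\R$ into finitely many intervals according to the integer part of $k$ times the variation on $(-\infty,d]$. On each interval, replace $g_d$ by one of its values there. The resulting step map has variation at most $L$ and is uniformly within $1/k$ of $g_d$. Sum by parts, apply (b), and let $k\to\infty$ using (a).
\end{proof}

\begin{lemma}[Studentization]\label{lem:stud}
Let $w\in\R$ and $\sd_0,\varrho\ge0$. Put $\bar\sd^2=\sd_0^2+\sum_sb(s)^2\Gamma_{ss}$ and $\tilde\sd^2=\sd_0^2+\sum_sb(s)^2X''(s)$. If a random variable $\hat\sd\ge0$ satisfies $|\hat\sd-\tilde\sd|\le\varrho+C_0n^{-1/2}|X'|$, then
\[
\sup_x\Big|\P\Big(\frac{w+b\cdot X'}{\hat\sd}\le x\Big)-\Phi\Big(\frac{x\bar\sd-w}{\sigma_b}\Big)\Big|\le C(1+|w|/\bar\sd)^9(\delta+\varrho).
\]
\end{lemma}

\begin{proof}
We may assume $n\ge2$. Note that $\bar\sd^2\ge\sigma_b^2/2\ge c$. Let $R=\tilde\sd^2-\bar\sd^2$ and $\check\sd=\bar\sd+R/(2\bar\sd)\ge\bar\sd/2$. Since $0\le1+r/2-\sqrt{1+r}\le r^2/2$ for $r\ge-1$,
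\[
|\hat\sd-\check\sd|\le\zeta:=C(R^2+\varrho+n^{-1/2}|X'|).
\]
The variable $L=w+b\cdot X'-x\check\sd$ is affine in $X$, with slope $a=(b,b')$ satisfying $|a|\le C(1+|x|)$. At $X^*$ we have $R=0$ and $L\sim N(w-x\bar\sd,\sigma_b^2)$.

Set $\chi=1$ if $|x|\bar\sd\le8(|w|+1)$, and $\chi=e^{-c|x|}$ otherwise. For $y=(y',y'')$ and small $c$,
\begin{equation}\label{eq:far}
|w+b\cdot y'|\ge|x|\bar\sd/4-1\quad\Longrightarrow\quad\chi e^{|y|/4}\ge1 .
\end{equation}
Also $(1+|x|)^9\chi\le C(1+|w|/\bar\sd)^9$.

\emph{Main term.} If $x\ge0$, the event $L>0$ forces $w+b\cdot X'\ge x\bar\sd/2$. If $x<0$, the event $L\le0$ forces $w+b\cdot X'\le x\bar\sd/2$. The same holds at $X^*$. We may therefore multiply the indicator of the relevant event by a smooth function $g$ of $w+b\cdot y'$ that equals one on this half-line and vanishes at distance one from it. By \eqref{eq:far}, $\|g\|\le C\chi$. Lemma~\ref{lem:key}(b) gives
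\[
|\P(L\le0)-\Phi((x\bar\sd-w)/\sigma_b)|\le\delta+C(1+|x|)^9\chi\delta .
\]

\emph{Remainder.} Split the sample into two nearly equal halves, and define $X_j,R_j,\zeta_j,\cE_j$ from half $j$. Then $\zeta\le C\max(\zeta_1,\zeta_2)$. The function $e_{1/4}R_j^2$ has bounded norm and vanishes at $X_j^*$, so \eqref{eq:smooth} and Lemma~\ref{lem:key}(a) give
\begin{equation}\label{eq:half}
\E[\I_{\cE_j}e_{1/4}(X_j)\zeta_j]\le C(\delta+\varrho).
\end{equation}
In particular, $\P(\zeta>\bar\sd/4)\le C(\delta+\varrho)$.

When $\zeta\le\bar\sd/4$, the event in the lemma differs from $\{L\le0\}$ only if $w+b\cdot X'$ lies between $x\hat\sd$ and $x\check\sd$. In that case $|L|\le|x|\zeta$ and \eqref{eq:far} applies. On $\cE$, this has probability at most
\[
\chi\sum_{j=1}^2\E\big[\I_\cE\, e_{1/4}(X_1)e_{1/4}(X_2)\I(|L|\le C|x|\zeta_j)\big].
\]
In the $j$th term, condition on half $j$ and apply both parts of Lemma~\ref{lem:key}(b) to the other half. Then use \eqref{eq:half}. The result is at most $C\chi(1+|x|)^9(\delta+\varrho)$.
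\end{proof}

Now fix $x$ and $0\le t<K$. Suppose the first $t$ stages have produced $U_{1:t}$ and the state $y=(M,Q)$, and the remaining stages are Gaussian. Let $F_t(U_{1:t};y)$ be the probability that the final statistic is at most $x$. In particular, $F_0=\P(Z^*\le x)$.

\begin{lemma}[Regularity of the continuation]\label{lem:cont}
There is a function $\Psi(u,y;\mathbf p,\theta)$ of $u\in\R^{K-1-t}$, $y\in\R^4$ and $\mathbf p=(p_1,\dots,p_K)$ such that
\[
F_t(U_{1:t};y)=\int\Psi\big(u,y;\mathbf p(U_{1:t},u),\theta\big)\,du ,
\]
where $\mathbf p(U_{1:t},u)$ is the sequence that the rules produce from these contrasts. There is no integral if $t=K-1$. For $|k|\le9$ and $(\mathbf p,\theta)$ satisfying Assumption~\ref{as}, the function $\partial_y^k\Psi$ is bounded by $Ce^{|y|/4-c|u|}$. It is Lipschitz in $(\iota(p_1),\dots,\iota(p_K),\theta)$ with the same constant. The constants do not depend on $x$.
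\end{lemma}

\begin{proof}
First freeze $\mathbf p$. Then $U_{t+1:K-1}\sim N(AM,\Omega)$. Given that this vector equals $u$, we have $U_K\sim N(a_1\cdot M+a_2\cdot u,\varsigma^2)$. Let $S=1$ in the unnormalized case, and $S^2=\sum_sb_K(s)^2\{Q(s)+\sum_{k>t}\Gamma_k(s,s)\}$ otherwise. Put
\[
\Psi=\phi_\Omega(u-AM)\Phi(z),\qquad z=(xS-a_1\cdot M-a_2\cdot u)/\varsigma,
\]
where $\phi_\Omega$ is the $N(0,\Omega)$ density.

In the adaptive experiment, $p_{k+1}$ is a function of $U_{1:k}$. By induction on $k$, the conditional law of $(M_k,U_{k+1})$ given $U_{t+1:k}$ is the one computed with the probabilities frozen at their realized values. Multiplying the conditional densities gives the formula for $F_t$.

By \eqref{eq:cov}, each $U_k$ has conditional variance at least $c$ given the earlier stages. Hence $\det\Omega\ge c$. The entries of $\Omega$ are bounded, so $cI\preceq\Omega\preceq CI$. None of $A,\Omega,a_1,a_2$ involves $\Gamma_K$, and they are bounded Lipschitz functions of the $\iota(p_k)$ and $\theta$.

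In the normalized case, write $S^2/\varsigma^2=\gamma_0Q(0)+\gamma_1Q(1)+\gamma_2$. Each of $\varsigma^2$ and $\gamma_2\varsigma^2$ equals $q_K\sum_sb_K(s)^2\nu_sv(p_K(s))$ plus a bounded Lipschitz term, and each is of order $1+\tau_K^2$. Their logarithms are therefore Lipschitz in the $\iota(p_k)$ and $\theta$. It follows that
\[
\vartheta=(A,\Omega,a_1,a_2,\log\varsigma,\gamma_0,\gamma_1,\gamma_2)
\]
is Lipschitz. It stays in a convex set on which $cI\preceq\Omega\preceq CI$, $\varsigma\ge c$, $\gamma_2\ge c$, $\gamma_0,\gamma_1\ge0$, and all entries other than $\log\varsigma$ are bounded. We extend $\Psi$ to all $y\in\R^4$ by writing $S/\varsigma=\sq(\gamma_0Q(0)+\gamma_1Q(1)+\gamma_2)$.

The derivatives of $z$ in $(y,\vartheta)$, of order up to ten, are bounded by $C(1+|z|)(1+|y|+|u|)^C$. In the normalized case this uses $|x|\le C(|z|+|y|+|u|)$. Powers of $z$ are absorbed by the derivatives of $\Phi$. Thus the derivatives of $\Psi$ of order up to ten are at most
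\[
C(1+|y|+|u|)^Ce^{-c|u-AM|^2}\le Ce^{|y|/4-c|u|}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:weak}}

Write $n=N_2$, $p_s=p_2(s)$, $\lambda_{s,N}=np_s$ and $\zeta_{us}=\I(A_{2u}=s)Y_{2u}-p_s\mu_s$. Put
\[
\mathsf X_{s,N}=\lambda_{s,N}^{-1/2}\sum_u\zeta_{us},\qquad \mathsf H_{s,N}=\lambda_{s,N}^{-1}\sum_u\zeta_{us}^2,
\]
both read as zero if $p_s=0$. The second-stage increments of $M(s)$ and $Q(s)$ are $(q_2p_s^{2m-1})^{1/2}\mathsf X_{s,N}$ and $q_2p_s^{2m-1}\mathsf H_{s,N}$. The outcome squares are uniformly integrable, so $Q_1-\diag\Gamma_1\to0$ in probability.

By Skorokhod's representation and \eqref{eq:Shat}, it suffices to prove $(\mathsf X_N,\mathsf H_N)\Rightarrow(\mathsf X,\mathsf H)$ along deterministic sequences $(p_2,N_2p_2)\to(p,\lambda)$.

If $\lambda_0=\lambda_1=\infty$, uniform integrability gives the Lindeberg condition. This implies the central limit theorem for $\mathsf X_N$ and the law of large numbers for $\mathsf H_N$.

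Suppose $\lambda_r<\infty$, and let $\Pi'$ be the number of units in arm $r$. If $\lambda_r>0$, then $\Pi'$ is asymptotically Poisson and $p_r\to0$, so $(\mathsf X_{r,N},\mathsf H_{r,N})\Rightarrow(J_{\lambda_r},H_{\lambda_r})$. If $\lambda_r=0$, then $\Pi'=0$ with probability tending to one, and on this event the pair equals $(-\lambda_{r,N}^{1/2}\mu_r,\ p_r\mu_r^2)\to0$.

Finally, condition on the assignments and on the outcomes in arm $r$. The other arm has $n-\Pi'=n-O_p(1)$ independent outcomes. The Lindeberg theorem and the law of large numbers give the stated limit for that arm, which does not depend on the conditioning. \qed

\section{Proof of Theorem~\ref{thm:BE}}

The function $\psi(x)=\min(x^2,x^3)$ satisfies $\psi(x+x')\le8\{\psi(x)+\psi(x')\}$ for $x,x'\ge0$. Also
\[
\xi_{tu}(s)=N^{-1/2}p_t(s)^{m-1}\I(A_{tu}=s)Y_{tu}+O(N^{-1/2}).
\]
So, given $\cH_{t-1}$, the vectors $\xi_{tu}/\tau_t$ and $b_t$ satisfy the conditions of Lemma~\ref{lem:key} with $\delta\le C\delta_t$. For $t<K$ the division by $\tau_t$ is unnecessary.

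Let $\cE_t$ be the event that $|\xi_{ku}|\le1$ for all units in stages $k\le t$. Iterating Lemma~\ref{lem:key}(a) gives, for $t<K$ and every $k$,
\begin{equation}\label{eq:trunc}
\P(\cE_t^c)\le C\sum_{i\le t}\E\delta_i,\qquad\E[\I_{\cE_t}e^{k|y_t|}]\le C_k .
\end{equation}

\paragraph{Step 1: the last stage.}
Take any fixed set of $n\ge N_K/3$ units in stage $K$. Let $\mathcal F$ be generated by all other observations, and let $y=(M,Q)$ be the sum of $(\xi,\xi^2)$ over those other observations. Put $\Gamma=n\Gamma_K/N_K$. Let $S=1$ in the unnormalized case and $S^2=\sum_sb_K(s)^2\{Q(s)+\Gamma_{ss}\}$ otherwise. Then, for all $x$,
\begin{equation}\label{eq:last}
\Big|\P(Z_N\le x\mid\mathcal F)-\Phi\Big(\frac{xS-b_K\cdot M}{(b_K^\top\Gamma b_K)^{1/2}}\Big)\Big|\le C(1+|M|)^{10}\delta_K .
\end{equation}
For the unnormalized statistic this is Lemma~\ref{lem:key}(b) with $g=1$. For the normalized one it is Lemma~\ref{lem:stud}, after division by $\tau_K$; by \eqref{eq:Shat} we may take $\varrho=CN^{-1/2}|M|$. When the set is the whole stage, the Gaussian term in \eqref{eq:last} is $F_{K-1}(U_{1:K-1};y_{K-1})$.

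\paragraph{Step 2: an earlier stage.}
Let $1\le t<K$ and condition on $\cH_{t-1}$. Write $y_t=y_{t-1}+X$, $a=(b_t,0)$ and $d_0=b_t\cdot M_{t-1}$, so that $U_t=d_0+a\cdot X$. Replacing $X$ by $X^*$ turns the conditional mean of $F_t$ into $F_{t-1}$. For fixed $u$, define
\[
g^u_d(y)=\Psi\big(u,y_{t-1}+y;\mathbf p(U_{1:t-1},d_0+d,u),\theta\big)\,\frac{1+(a\cdot y)^2}{1+d^2}.
\]
By Lemma~\ref{lem:cont}, $F_t(U_{1:t};y_t)=\int g^u_{a\cdot X}(X)\,du$.

As $d$ crosses a unit interval, each $\iota(p_k)$ has variation at most $V$. The factor $(1+d^2)^{-1}$ makes these contributions summable over unit intervals. So $d\mapsto g_d^u$ has norm and total variation at most $C(1+V)e^{|y_{t-1}|/4-c|u|}$. Apply Lemma~\ref{lem:key}(c), integrate over $u$, and use $0\le F_t\le1$ off $\cE$. This gives
\begin{equation}\label{eq:step}
\big|\E[F_t(U_{1:t};y_t)\mid\cH_{t-1}]-F_{t-1}(U_{1:t-1};y_{t-1})\big|\le C(1+V)e^{|y_{t-1}|/4}\delta_t .
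\end{equation}

\paragraph{Step 3: telescoping.}
The difference $\P(Z_N\le x)-F_0$ is the sum of the expectations of the differences in \eqref{eq:last} and \eqref{eq:step}. Bound the difference at stage $t$ by one off $\cE_{t-1}$. On $\cE_{t-1}$, use H\"older's inequality and \eqref{eq:trunc}. The total is at most $C\Delta_N$, uniformly in $x$. \qed

\section{Proof of Theorem~\ref{thm:poisson}}

Fix $x$ and condition on the pilot. Write $n=N_2$, $j=1-r$, $p=p_2(r)$, $\Gamma=\Gamma_2$, and $\mathsf b_s=b_2(s)$. Let $g_{p_2}(y_1)$ be the probability that $Z^\circ\le x$ when the corrected second stage starts from $(p_2,y_1)$. Steps 1 and 2 prove
\begin{equation}\label{eq:goal}
|\P(Z_N\le x\mid\cH_1)-g_{p_2}(y_1)|\le C(1+|y_1|)^CN^{-1/2}.
\end{equation}
For $p=0$ this is \eqref{eq:last}, so assume $p>0$.

\paragraph{Preparation.}
Put
\begin{gather*}
\beta=\frac{(\Gamma\mathsf b)_r}{(\nu_r\Gamma_{rr})^{1/2}},\qquad\varsigma^2=\mathsf b^\top\Gamma\mathsf b-\beta^2\nu_r,\qquad\varsigma_0^2=q_2\mathsf b_j^2\sigma_j^2,\\
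\gamma=\mathsf b_r^2\Gamma_{rr}/\nu_r,\qquad S_0^2=\sum_s\mathsf b_s^2Q_1(s)+\mathsf b_j^2\Gamma_{jj}.
\end{gather*}
By \eqref{eq:cov}, $\varsigma^2=\mathsf b_j^2(\Gamma_{jj}-\Gamma_{jr}^2/\Gamma_{rr})\ge\varsigma_0^2\ge c$, and $\gamma,S_0\ge c$. The coefficients $\mathsf b,\beta,\gamma,\varsigma,\Gamma_{jj}$ are bounded and Lipschitz in $(\sqrt p,\theta)$. Moreover, $\beta=\mathsf b_r\sqrt{q_2}+O(\sqrt p)$. For $\sigma\in[c,C]$ and $z\ge0$, define
\[
f_\sigma(w,z)=\Phi\big(\{x(S_0^2+\gamma z)^{1/2}-\mathsf b\cdot M_1-w\}/\sigma\big).
\]
In the unnormalized case, replace the square root by one. Then $g_{p_2}(y_1)=\E f_\varsigma(\beta J_\lambda,H_\lambda)$. We extend this to all $y_1\in\R^4$ by writing $\sq(S_0^2)$ for $S_0$.

Let $\rho(w,z)=1+|w|(1+z)^{-1/2}$, so that $\rho(w+w',z+z')\le\rho(w,z)\rho(w',z')$. We write $O_*(e)$ for a quantity bounded by $C(1+|y_1|)^C\rho(w,z)^Ce$.

If $\zeta$ is the argument of $\Phi$ in the normalized case, then $|x|\le C\{|\zeta|+|M_1|+\rho(w,z)\}$. Hence, in both cases, all derivatives of $f_\sigma$ of bounded order in $(w,z,y_1)$ are $O_*(1)$. The same is true, uniformly in $a\in\R$, of the derivatives of
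\[
\varphi(a)=f_\sigma(w+\beta a,\,z+a^2).
\]
Indeed, $a\mapsto(S_0^2+\gamma z+\gamma a^2)^{1/2}$ has bounded derivatives and $\rho(\beta a,a^2)\le C$.

We also need a moment bound. Let $(\eta_i,z_i)$ be independent pairs with $z_i\ge0$, $\E\eta_i=0$, $|\eta_i|\le C(1+\sqrt{z_i})$ and $\sum_i\E(\eta_i^2+z_i)\le C$. Then
\begin{equation}\label{eq:rho}
\E\rho\Big(\sum_i\eta_i,\sum_iz_i\Big)^k\le C_k .
\end{equation}
To see this, note that the number $L$ of indices with $z_i>1$ has bounded moments. By Cauchy--Schwarz, these indices contribute at most $C(L\sum z_i)^{1/2}$ to $\sum\eta_i$. The remaining terms $\eta_i\I(z_i\le1)$ are bounded and independent, with bounded total mean and variance.

The pair $(\beta J_\lambda,H_\lambda)$ is the value at time one of the L\'evy process with generator
\[
\cA_\lambda f_\sigma=\lambda\E[\varphi(a)-\varphi(0)-a\varphi'(0)],\qquad a=Y(r)/\sqrt\lambda .
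\]
At times up to one, this process is a weak limit of sums as in \eqref{eq:rho}, so it obeys the same bound.

\paragraph{Step 1: the majority arm.}
Let $\mathcal G$ be generated by the pilot, the second-stage assignments and the outcomes in arm $r$. Put
\[
\bar\xi_u=\E[\xi_{2u}\mid\mathcal G],\quad\eta_u=\mathsf b\cdot\bar\xi_u,\quad a_u=\I(A_{2u}=r)Y_{2u}/\sqrt\lambda,\quad(W,H')=\sum_u(\eta_u,a_u^2).
\]
The estimate for $\beta$ gives
\begin{equation}\label{eq:eta}
\eta_u=\beta a_u+e_u,\qquad|e_u|\le CN^{-1/2}\{1+\I(A_{2u}=r)|Y_{2u}|\}\le C(1+|a_u|).
\end{equation}
So \eqref{eq:rho} applies to $(W,H')$.

The number $n'$ of units in arm $j$ is at least $n/4$, except with probability $C/N$. Given $\mathcal G$, apply Lemma~\ref{lem:stud} to the $n'$ i.i.d.\ vectors $\xi_{2u}-\bar\xi_u$ of these units, with
\[
w=\mathsf b\cdot M_1+W,\qquad\sd_0^2=\sum_s\mathsf b_s^2\Big\{Q_1(s)+\sum_u\bar\xi_u(s)^2\Big\}.
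\]
In the unnormalized case use Lemma~\ref{lem:key}(b) instead. Here $\delta\le CN^{-1/2}$.

To check the hypothesis on $\hat\sd=\hat S_N$, let $\bar\xi$ be the common value of $\bar\xi_u(j)$ on arm $j$. Then $\tilde S^2=\tilde\sd^2+2\mathsf b_j^2\bar\xi X'(j)$ and $\tilde\sd^2\ge\mathsf b_j^2n'\bar\xi^2$, so $|\tilde S-\tilde\sd|\le CN^{-1/2}|X'|$. By \eqref{eq:Shat}, we may take $\varrho=CN^{-1/2}(|M_1|+|\sum_u\bar\xi_u|)$. Since $\bar\sd^2\ge c(1+H')$, the expected error in the lemma is at most $C(1+|y_1|)^CN^{-1/2}$, by \eqref{eq:rho} and Cauchy--Schwarz.

Next, $\sigma_b^2-\varsigma_0^2$ and $\bar\sd^2-S_0^2-\gamma H'$ are both sums of $n$ i.i.d.\ centered terms of size $O(N^{-1}(1+Y_{2u}^2))$. For arm $j$ this holds because the relevant quantities are affine in $n'$ with slope $O(1/N)$. For arm $r$ it follows from
\[
\mathsf b_r^2\xi_{2u}(r)^2-\gamma a_u^2=\mathsf b_r^2N^{-1}\big\{p\mu_r^2+\I(A_{2u}=r)(\mu_r^2Y_{2u}^2/\nu_r-2\mu_rY_{2u})\big\}.
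\]
Both sums therefore have $L^2$ norm at most $CN^{-1/2}$. The function $\Phi((x\bar\sd-w)/\sigma_b)$ is Lipschitz in $(\bar\sd^2,\sigma_b^2)$ with constant $C(1+|w|)$, uniformly in $x$. We conclude that
\[
|\P(Z_N\le x\mid\cH_1)-\E[f_{\varsigma_0}(W,H')\mid\cH_1]|\le C(1+|y_1|)^CN^{-1/2}.
\]

\paragraph{Step 2: the minority arm.}
Let $f=f_{\varsigma_0}$ and
\[
\mathcal Tf(w,z)=\E f(w+\eta_1,z+a_1^2),\qquad\mathcal B=\cA_\lambda+\tfrac12(\varsigma^2-\varsigma_0^2)\partial_w^2 .
\]
We must compare $\mathcal T^nf(0,0)$ with $e^{\mathcal B}f(0,0)=g_{p_2}(y_1)$. With $f$ and its derivatives evaluated at $(w,z)$, put
\[
\psi(e,z')=f(w+e,z+z')-f-ef_w-\tfrac12e^2f_{ww}.
\]
For $|e|\le C(1+\sqrt{z'})$ we have $\partial_e\psi=O_*(e^2+z')$. This follows from Taylor's formula if $z'\le1$, and by bounding each term if $z'>1$.

Since $n\E\eta_1^2=\mathsf b^\top\Gamma\mathsf b-\varsigma_0^2=\beta^2\nu_r+\varsigma^2-\varsigma_0^2$, the second-order terms cancel. By \eqref{eq:eta},
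\begin{align*}
n(\mathcal T-1)f-\mathcal Bf&=n\E[\psi(\eta_1,a_1^2)-\psi(\beta a_1,a_1^2)]\\
&=O_*\big(n\E[|e_1|(a_1^2+e_1^2)]\big)=O_*(N^{-1/2}).
\end{align*}
Also $\mathcal B^2f=O_*(1)$, so $(\mathcal T-e^{\mathcal B/n})f=O_*(N^{-3/2})$. These are convolution operators, so they commute. Telescoping $\mathcal T^n-e^{\mathcal B}$, and using \eqref{eq:rho} with the submultiplicativity of $\rho$, proves \eqref{eq:goal}.

\paragraph{Step 3: the pilot.}
We claim that $p_2(0)\mapsto g_{p_2}$ has bounded norm and bounded total variation on $[0,1]$. The norm is bounded by \eqref{eq:rho}, or by Lemma~\ref{lem:cont} when $p=0$. The three points $0,1/2,1$ therefore contribute a bounded amount to the variation.

Between these points, $g_{p_2}$ depends on $p$ through the coefficients and through $\lambda$. Differentiating $\partial_{y_1}^kf_\varsigma(\beta J_\lambda,H_\lambda)$ in a coefficient gives $O_*(1+|J_\lambda|+H_\lambda^{1/2})$. Its expectation is at most $C(1+|y_1|)^C$, and the coefficients have bounded variation in $p$.

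For the dependence on $\lambda$, we have $\partial_\lambda e^{\cA_\lambda}=e^{\cA_\lambda}\partial_\lambda\cA_\lambda$. The error bound for the trapezoidal rule gives
\[
(\partial_\lambda\cA_\lambda)f_\varsigma=\E\big[\varphi(a)-\varphi(0)-\tfrac a2\{\varphi'(a)+\varphi'(0)\}\big]=O_*\big(\E\min(|a|,|a|^3)\big).
\]
The same holds for the $y_1$-derivatives. The last expression is $O_*(\min(\lambda^{-1/2},\lambda^{-3/2}))$, which is integrable over $\lambda\in(0,\infty)$. This proves the claim.

Composition with a monotone rule does not increase total variation. Lemma~\ref{lem:key}(c), applied to the pilot, now gives $|\E g_{p_2}(y_1)-\P(Z^\circ\le x)|\le CN^{-1/2}$. Together with \eqref{eq:goal} and \eqref{eq:trunc}, this proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:sharp}}

\paragraph{Upper bound.}
Three moments give
\[
\delta_t\le CN^{-1/2}+C\sum_{s:\,p_t(s)>0}\frac{v(p_t(s))}{\tau_t^2}\min\Big\{1,\frac{p_t(s)^{m-1}}{\tau_t\sqrt N}\Big\}.
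\]
If $m\ge1/2$, a summand with $p_t(s)=p$ is at most $C\min(p^{2m-1},N^{-1/2}p^{3m-2})$. For $m\ge2/3$ this is at most $CN^{-1/2}$. For $m<2/3$, the first entry is nondecreasing in $p$, the second is decreasing, and they meet at $p=N^{-1/(2-2m)}$. So $\delta_t\le CR_m(N,l)$ in both cases, and $V\le4$.

If $m<1/2$, we may assume $l>1/N$, since otherwise $R_m=1$. Using $\tau_K^2\ge v(p_K(s))$ gives $\delta_K\le C(Nl)^{-1/2}$. For $t<K$, Assumption~\ref{as} gives $p_t(s)\ge c$, so $\delta_t\le CN^{-1/2}$. Finally, $1+V\le Cl^{-1/2}$ by Remark~\ref{rem:V}. Theorem~\ref{thm:BE} now applies.

\paragraph{Lower bound.}
Let $Y$ equal $2$ with probability $1/5$ and $-1/2$ otherwise. It has mean zero, variance one and third moment $3/2$. In the first model, $Y(0)\sim Y$ and $Y(1)\sim-Y$. In the second, all signs are reversed.

Use probability $1/2$ before the last stage, and take
\[
p_K(0)=p=\max\{l,\,C_1N^{-1/(2-2\bar m)}\},
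\]
where $C_1\ge1$ is a large constant chosen below. For large $N$, $p\le1/2$. Reversing the signs turns $Z_N$ into $-Z_N$. The Kolmogorov distance between the two laws is therefore at least $2|\E\Phi(Z_N/k)-1/2|$, computed in the first model, for any $k>0$.

Let $\varsigma^2=\operatorname{Var}U_K\asymp\tau_K^2$, and list the variables $b_K\cdot\xi_{tu}/\varsigma$ as $\eta_1,\dots,\eta_N$. They are independent, and each is a copy of $Y$ times an independent positive coefficient. Moreover, $U_K/\varsigma=\sum\eta_i$ and $\tilde S^2/\varsigma^2=\sum\eta_i^2$. With constants free of $C_1$,
\begin{gather*}
\beta:=\sum_i\E\eta_i^3\asymp\sum_i\E|\eta_i|^3\asymp N^{-1/2}p^{3\bar m-2}\ge C_1^{-1/2}R_m(N,l),\\
a:=\max_i\|\eta_i\|_\infty\le CN^{-1/2}p^{\bar m-1}\le CC_1^{-1/3}.
\end{gather*}
Since $\sum\E\eta_i^2=1$, we also have $\beta\le a$ and $1/N\le\sum\E\eta_i^4\le Ca\beta$.

Let $F(w,z)$ be smooth with bounded derivatives. Replace the pairs $(\eta_i,\eta_i^2)$ one at a time by $(G_i,\E\eta_i^2)$, with independent $G_i\sim N(0,\E\eta_i^2)$. By Taylor's formula, the $i$th replacement changes the expectation of $F$ by
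\[
\E\eta_i^3\cdot\E[\tfrac16F_{www}+F_{wz}]+O(\E\eta_i^4),
\]
where the derivatives are evaluated at the sum of the other terms. The same replacement argument shows that the second expectation is within $O(a)$ of its value at $(G,1)$, with $G\sim N(0,1)$. Thus
\[
\E F\Big(\sum\eta_i,\sum\eta_i^2\Big)=\E F(G,1)+\beta\,\E[(\tfrac16F_{www}+F_{wz})(G,1)]+O(a\beta).
\]

For the unnormalized statistic, take $k=\varsigma$ and $F=\Phi(w)$. The coefficient of $\beta$ is $\frac16\E\phi''(G)$, where $\phi=\Phi'$.

For the normalized statistic, take $k=1$ and $F=\Phi(w/\sq(z))$, with $\sq(z)=\sqrt z$ for $z\ge1/2$. The coefficient is $\frac23\E\phi''(G)$. Expanding the square in \eqref{eq:Shat} gives $\E|\hat S_N^2-\tilde S^2|\le C\varsigma^2/N$. With Chebyshev's inequality, this gives $\P(\hat S_N^2<\varsigma^2/2)\le Ca\beta$. So $\E\Phi(Z_N)$ differs from $\E F(\sum\eta_i,\sum\eta_i^2)$ by $O(a\beta)$.

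In both cases $\E F(G,1)=1/2$, and $\E\phi''(G)=-1/(4\sqrt\pi)\ne0$. Choosing $C_1$ large makes $a$ small and proves the lower bound. \qed

\section{Proof of Theorem~\ref{thm:test}}

Let $F$ be the distribution function of $Z^*$ in part 1 and of $Z^\circ$ in part 2. Let $x_\alpha$ be its $(1-\alpha)$-quantile, and let $\hat F$ be the plug-in version of $F$.

The reference variable has a bounded second moment. Given everything except its last Gaussian draw, it is normal, and with probability at least $1/2$ its mean is bounded and its variance lies in $[c,C]$. Hence $|x_\alpha|\le C$, and $F'\ge c$ on $[x_\alpha-1,x_\alpha+1]$.

Suppose that $\eta$ is a random variable with $\|\eta\|_2\le CN^{-1/2}$, and that $|\hat F-F|\le C\eta$ on this interval whenever $\eta\le c$. Then the estimated quantile is within $C\eta$ of $x_\alpha$, except with probability $CN^{-1/2}$. In view of Theorems~\ref{thm:BE} and~\ref{thm:poisson}, it remains to find $\eta$ and to bound $\P(|Z_N-x_\alpha|\le C\eta)$.

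\paragraph{Part 1.}
Lemma~\ref{lem:cont} with $t=0$ gives $\sup|\hat F-F|\le C|\hat\theta-\theta|$ when $|\hat\theta-\theta|\le c$. Each coordinate of $\hat\theta-\theta$ is a bounded multiple of $N^{-1/2}M_K(s)$, or of the same sum formed from the squared outcomes. Split these martingale sums into the stages before $K$ and the two halves of stage $K$. This gives
\[
|\hat\theta-\theta|\le\eta:=\eta_0+\eta_1+\eta_2,\qquad\|\eta_i\|_2\le CN^{-1/2},
\]
by the bounds on $v$ and on the fourth moments.

The event $|Z_N-x_\alpha|\le C\eta$ implies $|Z_N-x_\alpha|\le2C(\eta_0+\eta_i)$ for $i=1$ or $i=2$. Apply \eqref{eq:last} to the other half of stage $K$, noting that $\eta_0+\eta_i$ is then $\mathcal F$-measurable. The conditional probability is at most $C(1+|y|)^{10}(\eta_0+\eta_i+\delta_K)$. Since $\tau_K\le C$, \eqref{eq:trunc} extends to $y$. H\"older's inequality gives the bound $C\Delta_N$. The proof of Theorem~\ref{thm:sharp} gives the statement about monotone rules.

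\paragraph{Part 2.}
We may assume that each arm has at least $cN$ pilot units, as this fails with probability at most $C/N$. Let $P_s$ be the law of $Y(s)$, and let $\hat\theta$ now denote the moments of the $\hat P_s$. We pass from $F$ to $\hat F$ in two steps.

First, change the jump law in $\cA_\lambda$ from $P_r$ to $\hat P_r$, keeping all coefficients fixed. Call the new generator $\hat\cA_\lambda$. Duhamel's formula gives
\[
\|(e^{\hat\cA_\lambda}-e^{\cA_\lambda})f_\varsigma\|_\infty\le\|(\hat\cA_\lambda-\cA_\lambda)f_\varsigma\|_\infty .
\]
At each point, the function on the right equals $(\hat P_r-P_r)\psi$, where
\[
\psi(y)=\lambda\{\varphi(y/\sqrt\lambda)-\varphi(0)-\varphi'(0)y/\sqrt\lambda\}.
\]
For bounded $x$, the first three derivatives of $\varphi$ are bounded by $C$. So $\psi(y)-\frac12\varphi''(0)\min(y^2,\lambda)$ has derivative at most $Ck_\lambda(y)$ in absolute value, where $k_\lambda(y)=\min(y^2\lambda^{-1/2},\lambda^{1/2})$. Integration by parts gives $|(\hat P_r-P_r)\psi|\le C\eta_{r,\lambda}$, with
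\[
\eta_{r,\lambda}=|(\hat P_r-P_r)\min(y^2,\lambda)|+\int k_\lambda(y)\,\big|(\hat P_r-P_r)(-\infty,y]\big|\,dy .
\]
Four moments give $\|(\hat P_r-P_r)(-\infty,y]\|_2\le CN^{-1/2}y^{-2}$, and $\int k_\lambda(y)y^{-2}\,dy=4$. Hence $\|\eta_{r,\lambda}\|_2\le CN^{-1/2}$, uniformly in $\lambda$. Let $\bar\eta$ be the average of $\eta_{r,\lambda}$ over the law of $(r,\lambda)$ in the Gaussian pilot with parameter $\theta$, with $\eta_{r,0}=0$. Then $\|\bar\eta\|_2\le CN^{-1/2}$.

Second, change $\theta$ to $\hat\theta$ in the coefficients and in the Gaussian pilot. The coefficients and $\diag\Gamma_1$ are Lipschitz in $\theta$. The derivatives of $f_\varsigma(\beta J_\lambda,H_\lambda)$ in the quantities that change are at most $C(1+|J_\lambda|+H_\lambda^{1/2})$. The laws of $M_1^*$ differ by at most $C|\hat\theta-\theta|$ in total variation. This step therefore costs $C|\hat\theta-\theta|$ when $|\hat\theta-\theta|\le c$.

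We may thus take $\eta=\bar\eta+|\hat\theta-\theta|$, which depends on the pilot only. The function $g_{p_2}(y_1)$ is Lipschitz in $x$ with constant $C(1+|y_1|)$. By \eqref{eq:goal},
\[
\P(|Z_N-x_\alpha|\le C\eta\mid\cH_1)\le C(1+|y_1|)^C(\eta+N^{-1/2}).
\]
The Cauchy--Schwarz inequality and \eqref{eq:trunc} complete the proof. \qed

\end{document}
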